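\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Inequalities of Bernstein and Hoeffding \\ for Associated Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that bounded associated random variables with geometrically decaying covariances satisfy the inequalities of Bernstein, Hoeffding and McDiarmid in the same form as independent random variables. In particular, a deviation of the sample mean has exponentially small probability, whereas the earlier bounds under this hypothesis were subexponential. Stationarity is not required, and no slower rate of decay is sufficient. For stationary sequences, we deduce the large deviation principle and the moderate deviation principle in its full range. The proof is based on a new covariance inequality, which shows that covariances with the exponential of a partial sum decay geometrically, relative to the mean of this exponential. We also obtain the optimal tail exponent for associated random fields on $\bZ^d$, and we discuss some examples.
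\end{abstract}

\noindent {\em MSC 2020 subject classification:} Primary 60E15; secondary 60F10, 60G60

\section{Introduction}

The notion of association was introduced by Esary, Proschan and Walkup in \cite{EPW67} for the needs of reliability theory. The same property appeared in percolation in the work of Harris \cite{harris60}, and in statistical mechanics in the work of Fortuin, Kasteleyn and Ginibre \cite{FKG71}. Its role in limit theory comes from a principle which goes back to Lebowitz \cite{lebowitz72} and Newman \cite{newman80}: the dependence between associated random variables is controlled by their covariances. This principle has led to central limit theorems, invariance principles and moment bounds whose only dependence hypothesis is a rate of decay of the covariances. The monographs \cite{BS07} and \cite{oliveira12} give a detailed account.

The subject of this article is the validity of the same principle at the exponential scale. We consider associated random variables $(X_i)_{i \geq 1}$ such that
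\begin{equation}
\label{cond}
0 \leq X_i \leq 1 \quad \mbox{and} \quad \Cov(X_i,X_j) \leq v e^{-\theta|i-j|} \quad \mbox{for all} \ i,j,
\end{equation}
where $v>0$ and $\theta \in (0,1]$. (Any uniformly bounded sequence can be brought to $[0,1]$ by an affine map.) We let
$$S_n=\sum_{i=1}^{n}(X_i-EX_i) \quad \mbox{and} \quad \sigma_n^2=\Var(S_n).$$
For independent random variables with values in $[0,1]$, Bernstein's inequality states that
\begin{equation}
\label{bernstein}
P(S_n \geq t) \leq \exp\left\{-\frac{t^2}{2(\sigma_n^2+Bt)}\right\}, \quad t>0,
\end{equation}
with $B=1/3$, and Hoeffding's inequality \cite{hoeffding63} states that
\begin{equation}
\label{hoeffding}
P(S_n \geq n\ve) \leq e^{-cn\ve^2}, \quad \ve>0,
\end{equation}
with $c=2$. Both hold also under negative association, since in that case the Laplace transform of a sum is at most the product of the individual transforms (see \cite{shao00}). For associated random variables, this comparison goes in the opposite direction.

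The search for a substitute of (\ref{hoeffding}) under association has produced a large literature. Ioannides and Roussas \cite{IR99} compared blocks of variables with independent blocks, and their method was developed in \cite{oliveira05}, \cite{sung07} and \cite{douge07}, among other articles. Under (\ref{cond}), blocks of length $p$ yield an estimate of order $e^{-cn/p}$, with an error of order $e^{-cp}$. For fixed $\ve$, this approach therefore stops at $\exp(-c\sqrt{n})$. A second approach uses moments and cumulants, in the framework of weak dependence of Doukhan and Louhichi \cite{DL99}. In this way, Kallabis and Neumann \cite{KN06} and Doukhan and Neumann \cite{DN07} obtained (\ref{bernstein}) with $Bt$ replaced by a multiple of $t^{5/3}$. This has the correct Gaussian behaviour, but gives only $\exp(-cn^{1/3})$ when $t=n\ve$.

The closest result is due to Merlev\`ede, Peligrad and Rio \cite{MPR09}, and concerns bounded sequences which are strongly mixing at a geometric rate. (This class contains the two-valued associated sequences which satisfy (\ref{cond}).) By removing gaps at all scales, they obtained a bound of order $\exp\{-cn/(\log n \log \log n)\}$ for fixed $\ve$. Bounds without logarithms are known under conditions which control the conditional distributions uniformly, as in \cite{rio00} and \cite{samson00}, but these conditions are not expressed in terms of covariances. The large deviation principle for $S_n/n$ was proved for associated sequences by Henriques and Oliveira \cite{HO08}, assuming that the covariances decay faster than geometrically.

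To the best of our knowledge, the question of whether association and (\ref{cond}) imply (\ref{bernstein}) and (\ref{hoeffding}) has stayed open. We answer it affirmatively.

Our main result (Theorem \ref{th-laplace}) is a two-sided estimate for the Laplace transform of $S_n$, on an interval which does not depend on $n$. It implies that
\begin{equation}
\label{intro-bound}
P\Big(\max_{k \leq n}S_k \geq t\Big) \leq \exp\left\{-\frac{\theta t^2}{16(nv+2t)}\right\}, \quad t>0,
\end{equation}
and it also gives (\ref{bernstein}) with the true variance $\sigma_n^2$ (Theorem \ref{th-bernstein}). From it we derive McDiarmid's inequality for Lipschitz functions which need not be monotone (Theorem \ref{th-lipschitz}), and the moderate and large deviation principles (Corollary \ref{cor-LDP}). The geometric rate is the exact threshold: for every slower non-increasing bound on the covariances, (\ref{hoeffding}) fails for some stationary associated sequence (Example \ref{ex-threshold}).

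Our second result (Theorem \ref{th-field}) treats associated random fields on $\bZ^d$. For a sum over $N$ sites, the tail is at most of order $\exp\{-c\min(t^2/N,t^{1/d})\}$, and the exponent $1/d$ is optimal. For $d \geq 2$ this follows by a blocking argument, which breaks down precisely when $d=1$.

Let us describe the idea used in dimension one. Let $Z_j=\exp(\lambda\sum_{l=j}^{n}X_l)$. The usual covariance inequalities bound $\Cov(X_i,Z_j)$ in terms of the supremum of $Z_j$, which is exponentially larger than its mean. What is needed is a bound in terms of $EZ_j$. We show that association allows one to delete a stretch of factors from a product of non-decreasing functions {\em while keeping the remaining factors inside the covariance}. This gives a closed system of inequalities for the ratios $\Cov(X_i,Z_j)/EZ_j$, which can be solved by backward induction.

The article is organized as follows. Section \ref{section-assoc} collects the facts about association that we use, and contains the new covariance inequality. The results are stated and proved in Section \ref{section-result}. Section \ref{section-examples} contains examples, including those which show that the results are sharp. Three auxiliary lemmas are proved in the Appendix. We made no attempt to optimize the numerical constants.

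\section{Association}
\label{section-assoc}

In this section, we review the basic properties of associated random variables, and we establish the inequality on which the article is based. A function on $\bR^n$ is called non-decreasing if it is non-decreasing in each coordinate. All functions are assumed to be Borel measurable.

\begin{definition}
{\rm The random variables $X_1,\ldots,X_n$ are {\em associated} if
$$\Cov\big(f(X_1,\ldots,X_n),g(X_1,\ldots,X_n)\big) \geq 0$$
for all bounded non-decreasing functions $f$ and $g$. An infinite family is associated if each of its finite subfamilies is.}
\end{definition}

It is shown in \cite{EPW67} that independent random variables are associated, and that association is preserved by taking non-decreasing functions and limits in distribution. Note that if $(X_i)_i$ is associated and satisfies (\ref{cond}), then the same is true for $(1-X_i)_i$.

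For the rest of this section, we fix an associated vector $X=(X_1,\ldots,X_n)$. A bounded random variable is called {\em increasing} if it is a non-decreasing function of $X$. We write $F \preceq G$ if $G-F$ is increasing. By the definition of association,
\begin{equation}
\label{domination}
\Cov(H,F) \leq \Cov(H,G) \quad \mbox{if $H$ is increasing and $F \preceq G$}.
\end{equation}
This method of comparison was used by Lebowitz \cite{lebowitz72} and developed by Newman \cite{newman83}. The case $Z=1$ of the next lemma is one of its standard tools.

\begin{lemma}
\label{lem-product}
Let $F,G,Z$ be increasing, with $0 \leq F \leq a$, $0 \leq G \leq b$ and $Z \geq 0$. Then
$$FGZ \preceq bFZ+aGZ.$$
\end{lemma}

\noindent {\bf Proof:} The random variable $bF+aG-FG=ab-(a-F)(b-G)$ is non-negative and increasing. So is its product with $Z$. $\Box$

\begin{theorem}
\label{th-cov}
Let $H,U,M,Z$ be increasing, with
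$$0 \leq H \leq 1, \quad 0 \leq U \leq a, \quad 1 \leq M \leq b \quad \mbox{and} \quad Z \geq 0.$$
Then
\begin{align}
\Cov(H,UMZ) & \leq a\Cov(H,MZ) \nonumber \\
& \quad +b\big\{\Cov(H,U)\,EZ+a\Cov(H,Z)+\Cov(U,Z)\big\}, \label{cov-upper} \\
\Cov(H,UMZ) & \geq \Cov(H,U)\,EZ-\Cov(U,Z). \label{cov-lower}
\end{align}
\end{theorem}

\noindent {\bf Proof:} By expanding the covariances, one checks that
\begin{equation}
\label{identity}
\Cov(H,UZ)=\Cov(H,U)\,EZ+\Cov(HU,Z)-(EH)\Cov(U,Z).
\end{equation}
All the covariances in this identity are non-negative.

By Lemma \ref{lem-product}, $UMZ \preceq bUZ+aMZ$ and $HU \preceq aH+U$. Using (\ref{domination}), we get
\begin{align*}
\Cov(H,UMZ) & \leq b\Cov(H,UZ)+a\Cov(H,MZ), \\
\Cov(HU,Z) & \leq a\Cov(H,Z)+\Cov(U,Z).
\end{align*}
Together with (\ref{identity}), these two inequalities give (\ref{cov-upper}).

Since $U(M-1)Z$ is increasing, we also have $\Cov(H,UMZ) \geq \Cov(H,UZ)$. Relation (\ref{cov-lower}) now follows from (\ref{identity}) and the fact that $EH \leq 1$. $\Box$

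\begin{remark}
{\rm Both inequalities are linear in $Z$, and neither involves an upper bound for $Z$. This is why they remain useful when $Z$ is the exponential of a long sum.}
\end{remark}

\section{Our Results}
\label{section-result}

In this section, we estimate the Laplace transform of a weighted sum and derive the consequences of this estimate. Until further notice, $X_1,\ldots,X_n$ are associated random variables which satisfy (\ref{cond}). We write $c_{ij}=\Cov(X_i,X_j)$.

Let $\lambda,\lambda_1,\ldots,\lambda_n$ be numbers such that
\begin{equation}
\label{small-weights}
0 \leq \lambda_j \leq \lambda \leq \frac{\theta}{16} \quad \mbox{for all} \ j=1,\ldots,n.
\end{equation}
For $j \geq 1$, we define
$$Z_j=\exp\Big(\sum_{j \leq l \leq n}\lambda_lX_l\Big) \quad \mbox{and} \quad z_j=EZ_j.$$
Thus $Z_j=1$ for $j>n$, and the sequence $(z_j)_j$ is non-increasing. The quantities that we need to control are
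$$q_{ij}=\frac{\Cov(X_i,Z_j)}{z_j} \geq 0, \quad 1 \leq i \leq n, \ j>i.$$
For $j \leq n$, let $U_j=e^{\lambda_jX_j}-1$ and $a_j=\lambda_je^{\lambda}$. The derivative of $x \mapsto e^{\lambda_jx}$ on $[0,1]$ lies between $\lambda_j$ and $a_j$. Hence
\begin{equation}
\label{prop-U}
0 \leq U_j \leq a_j \leq 2\lambda \quad \mbox{and} \quad \lambda_jX_j \preceq U_j \preceq a_jX_j.
\end{equation}
Moreover,
\begin{equation}
\label{increment}
Z_j=Z_{j+1}+U_jZ_{j+1}.
\end{equation}

\begin{proposition}
\label{prop-q}
Assume that (\ref{small-weights}) holds, and let $Q=8\lambda v/\theta$. Then
\begin{equation}
\label{q-decay}
q_{ij} \leq Qe^{-\theta(j-i)/2} \quad \mbox{for all} \ 1 \leq i \leq n \ \mbox{and} \ j>i.
\end{equation}
In addition, for any $i=1,\ldots,n$,
\begin{align}
e^{\lambda}q_{i,i+1} & \leq \sum_{r=1}^{n-i}\lambda_{i+r}\,e^{4\lambda r}\big(c_{i,i+r}+2Qe^{-\theta r}\big), \label{q-upper} \\
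e^{-\lambda}q_{i,i+1} & \geq \sum_{r=1}^{n-i}\lambda_{i+r}\big(e^{-3\lambda r}c_{i,i+r}-Qe^{-\theta r}\big). \label{q-lower}
\end{align}
\end{proposition}

\noindent {\bf Proof:} Let $1 \leq i<j \leq n$. We set $r=j-i$ and $m=j+2r$. Then $Z_{j+1}=MZ_m$, where
$$M=\exp\Big(\sum_{j<l<m, \ l \leq n}\lambda_lX_l\Big) \quad \mbox{satisfies} \quad 1 \leq M \leq b:=e^{\lambda(2r-1)}.$$
We apply (\ref{cov-upper}) with $H=X_i$, $U=U_j$, $a=a_j$ and $Z=Z_m$. By (\ref{domination}) and (\ref{prop-U}),
$$\Cov(X_i,U_j) \leq a_jc_{ij} \quad \mbox{and} \quad \Cov(U_j,Z_m) \leq a_j\Cov(X_j,Z_m).$$
Therefore
$$\Cov(X_i,U_jZ_{j+1}) \leq a_jq_{i,j+1}z_{j+1}+a_jb\,(c_{ij}+q_{im}+q_{jm})z_m.$$
We add $\Cov(X_i,Z_{j+1})$ to both sides, use (\ref{increment}), and divide by $z_j$. Since $z_m \leq z_{j+1} \leq z_j$ and $a_jb=\lambda_je^{2\lambda r}$, we arrive at
\begin{equation}
\label{recursion}
q_{ij} \leq (1+2\lambda)q_{i,j+1}+\lambda_je^{2\lambda r}(c_{ij}+q_{im}+q_{jm}).
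\end{equation}

We prove (\ref{q-decay}) by backward induction on $j$, simultaneously for all $i$. If $j>n$, then $q_{ij}=0$. Let $j \leq n$, and suppose that (\ref{q-decay}) holds whenever the second index is greater than $j$. Since $m-i=3r$ and $m-j=2r$, both $q_{im}$ and $q_{jm}$ are at most $Qe^{-\theta r}$. Hence (\ref{recursion}) gives
\begin{equation}
\label{recursion2}
q_{ij} \leq (1+2\lambda)q_{i,j+1}+\lambda_je^{2\lambda r}\big(c_{ij}+2Qe^{-\theta r}\big).
\end{equation}
Using the induction hypothesis for $q_{i,j+1}$, condition (\ref{cond}), and $2\lambda \leq \theta/2$, we obtain
$$q_{ij} \leq e^{-\theta r/2}\Big\{(1+2\lambda)e^{-\theta/2}Q+\lambda(v+2Q)\Big\}.$$
Since $\theta \leq 1$, we have $e^{-\theta/2} \leq 1-3\theta/8$. The expression between braces is therefore at most
$$\Big(1-\frac{3\theta}{8}+4\lambda\Big)Q+\lambda v \leq \Big(1-\frac{\theta}{8}\Big)Q+\lambda v=Q.$$
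This proves (\ref{q-decay}).

It follows that (\ref{recursion2}) holds for all $i<j \leq n$. We iterate it for $j=i+1,\ldots,n$, using $1+2\lambda \leq e^{2\lambda}$ and $q_{i,n+1}=0$. This gives
$$q_{i,i+1} \leq \sum_{r=1}^{n-i}e^{2\lambda(r-1)}\lambda_{i+r}\,e^{2\lambda r}\big(c_{i,i+r}+2Qe^{-\theta r}\big),$$
which implies (\ref{q-upper}).

We turn to the lower bound. With the same choice of $H,U,M,Z$, relations (\ref{cov-lower}), (\ref{prop-U}) and (\ref{q-decay}) give
$$\Cov(X_i,U_jZ_{j+1}) \geq \lambda_jc_{ij}z_m-\lambda_je^{\lambda}Qe^{-\theta r}z_m.$$
The ratio $Z_{i+1}/Z_m$ has at most $3r-1$ factors, so that $e^{-\lambda(3r-1)} \leq z_m/z_{i+1} \leq 1$. Hence
$$\frac{e^{-\lambda}}{z_{i+1}}\Cov(X_i,U_jZ_{j+1}) \geq \lambda_j\big(e^{-3\lambda r}c_{ij}-Qe^{-\theta r}\big).$$
By (\ref{increment}), $Z_{i+1}=1+\sum_{j=i+1}^{n}U_jZ_{j+1}$. Summing over $j$, we obtain (\ref{q-lower}). $\Box$

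\vspace{3mm}

We can now prove our main result.

\begin{theorem}
\label{th-laplace}
Let $X_1,\ldots,X_n$ be associated random variables which satisfy (\ref{cond}). Let $\lambda_1,\ldots,\lambda_n$ be all non-negative or all non-positive, and suppose that $\lambda:=\max_i|\lambda_i| \leq \theta/16$. Let $T=\sum_{i=1}^{n}\lambda_i(X_i-EX_i)$. Then
\begin{equation}
\label{laplace1}
\log Ee^{T} \leq \frac{4v}{\theta}\sum_{i=1}^{n}\lambda_i^2
\end{equation}
and
\begin{equation}
\label{laplace2}
\Big|\log Ee^{T}-\frac{1}{2}\Var(T)\Big| \leq \frac{30\,v\lambda}{\theta^2}\sum_{i=1}^{n}\lambda_i^2.
\end{equation}
\end{theorem}

\noindent {\bf Proof:} Replacing each $X_i$ by $1-X_i$ if necessary, we may assume that (\ref{small-weights}) holds. Let
$$\varphi_i=Ee^{\lambda_iX_i} \quad \mbox{and} \quad \rho_i=\frac{\Cov(U_i,Z_{i+1})}{z_{i+1}}.$$
Then $z_i/z_{i+1}=\varphi_i+\rho_i$, and hence
\begin{equation}
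\label{decomp}
\log Ee^{T}=\sum_{i=1}^{n}\big(\log\varphi_i-\lambda_iEX_i\big)+\sum_{i=1}^{n}\log\Big(1+\frac{\rho_i}{\varphi_i}\Big).
\end{equation}

Consider the first sum. The second derivative of $s \mapsto \log Ee^{sX_i}$ is the variance of $X_i$ under the probability measure with density $e^{sX_i}/Ee^{sX_i}$. For $s \in [0,\lambda]$, this density lies between $e^{-\lambda}$ and $e^{\lambda}$. Since a variance is the minimum of the mean square distance to a constant, the second derivative lies between $e^{-\lambda}c_{ii}$ and $e^{\lambda}c_{ii}$. By Taylor's formula,
\begin{equation}
\label{one-site}
\frac{1}{2}e^{-\lambda}\lambda_i^2c_{ii} \leq \log\varphi_i-\lambda_iEX_i \leq \frac{1}{2}e^{\lambda}\lambda_i^2c_{ii}.
\end{equation}

For the second sum, note that $\varphi_i \geq 1$ and $\varphi_i+\rho_i=z_i/z_{i+1} \leq e^{\lambda}$. By (\ref{prop-U}), $\lambda_iq_{i,i+1} \leq \rho_i \leq a_iq_{i,i+1}$. Using $x/(1+x) \leq \log(1+x) \leq x$, we get
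\begin{equation}
\label{two-sites}
\lambda_ie^{-\lambda}q_{i,i+1} \leq \log\Big(1+\frac{\rho_i}{\varphi_i}\Big) \leq \lambda_ie^{\lambda}q_{i,i+1}.
\end{equation}

Let $w_r=\sum_{i=1}^{n-r}\lambda_i\lambda_{i+r}$ and $\gamma_r=\sum_{i=1}^{n-r}\lambda_i\lambda_{i+r}c_{i,i+r}$ for $r \geq 0$, empty sums being zero. Then
$$w_r \leq w_0, \quad 0 \leq \gamma_r \leq ve^{-\theta r}w_0 \quad \mbox{and} \quad \frac{1}{2}\Var(T)=\frac{\gamma_0}{2}+\sum_{r \geq 1}\gamma_r.$$
Combining (\ref{decomp}), (\ref{one-site}) and (\ref{two-sites}) with Proposition \ref{prop-q}, we obtain
\begin{align}
\log Ee^{T} & \leq \frac{e^{\lambda}}{2}\gamma_0+\sum_{r \geq 1}e^{4\lambda r}\big(\gamma_r+2Qe^{-\theta r}w_0\big), \label{sum-upper} \\
\log Ee^{T} & \geq \frac{e^{-\lambda}}{2}\gamma_0+\sum_{r \geq 1}\big(e^{-3\lambda r}\gamma_r-Qe^{-\theta r}w_0\big). \label{sum-lower}
\end{align}
To evaluate these series, we use that $e^{4\lambda r}e^{-\theta r} \leq e^{-3\theta r/4}$, and that $\sum_{r \geq 1}e^{-sr} \leq s^{-1}$ and $\sum_{r \geq 1}re^{-sr} \leq s^{-2}$ for any $s>0$.

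Since $Q \leq v/2$, relation (\ref{sum-upper}) gives
$$\log Ee^{T} \leq vw_0\Big(1+\frac{8}{3\theta}\Big) \leq \frac{4vw_0}{\theta},$$
which is (\ref{laplace1}). Next, since $e^{x}-1 \leq xe^{x}$, relation (\ref{sum-upper}) also gives
\begin{align*}
\log Ee^{T}-\frac{1}{2}\Var(T) & \leq w_0\Big\{\lambda v+\sum_{r \geq 1}(4\lambda vr+2Q)e^{-3\theta r/4}\Big\} \\
& \leq \Big(1+\frac{64}{9}+\frac{64}{3}\Big)\frac{\lambda vw_0}{\theta^2} \leq \frac{30\lambda vw_0}{\theta^2}.
\end{align*}
Finally, since $1-e^{-x} \leq x$, relation (\ref{sum-lower}) gives
$$\frac{1}{2}\Var(T)-\log Ee^{T} \leq w_0\Big\{\frac{\lambda v}{2}+\sum_{r \geq 1}(3\lambda vr+Q)e^{-\theta r}\Big\} \leq \frac{12\lambda vw_0}{\theta^2}.$$
This proves (\ref{laplace2}). $\Box$

\vspace{3mm}

The next result answers the question stated in the introduction.

\begin{theorem}
\label{th-bernstein}
Let $X_1,\ldots,X_n$ be associated random variables which satisfy (\ref{cond}). Then (\ref{intro-bound}) holds. If $\sigma_n>0$, then for any $t>0$,
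\begin{equation}
\label{true-bernstein}
P\Big(\max_{k \leq n}S_k \geq t\Big) \leq \exp\left\{-\frac{t^2}{2(\sigma_n^2+Bt)}\right\}, \quad \mbox{where} \quad B=\frac{16}{\theta}+\frac{60\,nv}{\theta^2\sigma_n^2}.
\end{equation}
The same bounds hold with $S_k$ replaced by $-S_k$.
\end{theorem}

\noindent {\bf Proof:} By Lemma \ref{lem-max} (Appendix A), the probability in question is at most $e^{-\lambda t}Ee^{\lambda S_n}$, for any $\lambda>0$.

First, let $\lambda=\theta t/(8nv+16t)$. Then $\lambda \leq \theta/16$, and by (\ref{laplace1}),
$$\log Ee^{\lambda S_n} \leq \frac{4nv\lambda^2}{\theta} \leq \frac{\lambda t}{2}.$$
The resulting bound $e^{-\lambda t/2}$ is (\ref{intro-bound}).

Next, let $\lambda=t/(\sigma_n^2+Bt)$. Then $\lambda \leq 1/B \leq \theta/16$ and $\lambda \leq t/\sigma_n^2$. By (\ref{laplace2}),
$$\log Ee^{\lambda S_n} \leq \frac{\lambda^2}{2}\Big(\sigma_n^2+\frac{60\,nv\lambda}{\theta^2}\Big) \leq \frac{\lambda^2}{2}(\sigma_n^2+Bt)=\frac{\lambda t}{2},$$
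which gives (\ref{true-bernstein}). The last statement follows by considering $(1-X_i)_i$. $\Box$

\begin{remark}
{\rm (i) Since $S_n \leq n$, relation (\ref{intro-bound}) implies Hoeffding's inequality (\ref{hoeffding}) with $c=\theta/(16(v+2))$.

(ii) By association, $\sigma_n^2 \geq \sum_{i=1}^{n}\Var(X_i)$. If the variances of the $X_i$ are bounded away from zero, then $B$ is bounded by a constant which does not depend on $n$. This is the case for any non-degenerate stationary sequence.}
\end{remark}

We now consider general Lipschitz functions. For independent random variables, the corresponding inequality is due to McDiarmid \cite{mcdiarmid89}. As in \cite{newman83}, we write such a function as a difference of two non-decreasing functions.

\begin{theorem}
\label{th-lipschitz}
Let $X_1,\ldots,X_n$ be associated random variables which satisfy (\ref{cond}). Let $F=f(X_1,\ldots,X_n)$, where $f:[0,1]^n \to \bR$ is such that
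$$|f(x)-f(y)| \leq \sum_{i=1}^{n}L_i|x_i-y_i| \quad \mbox{for all} \ x,y \in [0,1]^n,$$
for some constants $L_i \geq 0$, not all zero. Then for any $t>0$,
$$P(F-EF \geq t) \leq \exp\left\{-\frac{\theta t^2}{32\max(v,4)\sum_{i=1}^{n}L_i^2}\right\}.$$
\end{theorem}

\noindent {\bf Proof:} Let $D=4\max(v,4)/\theta$. We first show that
\begin{equation}
\label{all-weights}
\log E\exp\Big\{\sum_{i=1}^{n}\lambda_i(X_i-EX_i)\Big\} \leq D\sum_{i=1}^{n}\lambda_i^2
\end{equation}
for any $\lambda_1,\ldots,\lambda_n$ of the same sign. If $|\lambda_i|>\theta/16$, then $\lambda_i(X_i-EX_i) \leq |\lambda_i| \leq D\lambda_i^2$. To the sum of the other terms we apply (\ref{laplace1}), with the large weights replaced by $0$. This proves (\ref{all-weights}).

We may assume that $EF=0$. Let
$$W=\sum_{i=1}^{n}L_i(X_i-EX_i), \quad F'=\frac{W+F}{2} \quad \mbox{and} \quad F''=\frac{W-F}{2}.$$
Then $F'$ and $F''$ are increasing and centered, $F=F'-F''$ and $W=F'+F''$. Let $s>0$. By association and Jensen's inequality,
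$$Ee^{sW} \geq Ee^{sF'}Ee^{sF''} \geq Ee^{sF'}, \quad \mbox{and similarly} \quad Ee^{-sW} \geq Ee^{-sF''}.$$
Using association once more, and then (\ref{all-weights}), we obtain
$$Ee^{sF} \leq Ee^{sF'}Ee^{-sF''} \leq Ee^{sW}Ee^{-sW} \leq \exp\Big(2Ds^2\sum_{i=1}^{n}L_i^2\Big).$$
The result follows by Markov's inequality, with $s=t/(4D\sum_iL_i^2)$. $\Box$

\vspace{3mm}

In the stationary case we obtain the following limit theorems. The superadditivity argument used in part (ii) is due to Lebowitz and Schonmann \cite{LS88}. The new ingredient is the strict positivity of the rate.

\begin{corollary}
\label{cor-LDP}
Let $(X_i)_{i \geq 1}$ be a strictly stationary associated sequence which satisfies (\ref{cond}), with $\Var(X_1)>0$. Let $\sigma^2=\Var(X_1)+2\sum_{j \geq 2}\Cov(X_1,X_j)$.

(i) If $b_n/\sqrt{n} \to \infty$ and $b_n/n \to 0$, then $S_n/b_n$ satisfies the large deviation principle with speed $b_n^2/n$ and rate function $x^2/(2\sigma^2)$.

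(ii) The sequence $S_n/n$ satisfies the large deviation principle with speed $n$ and a good rate function $I$ such that
$$I(x) \geq \frac{\theta x^2}{16(v+2|x|)} \quad \mbox{for all} \ x \in \bR.$$
\end{corollary}

\noindent {\bf Proof:} (i) Let $s \in \bR$. For large $n$, we apply (\ref{laplace2}) with $\lambda_i=sb_n/n$, and we get
$$\frac{n}{b_n^2}\log E\exp\Big(\frac{sb_nS_n}{n}\Big)=\frac{s^2\sigma_n^2}{2n}+O\Big(\frac{b_n}{n}\Big) \to \frac{s^2\sigma^2}{2}.$$
The claim follows from the G\"artner-Ellis theorem (Theorem 2.3.6 of \cite{DZ98}).

(ii) By association and stationarity,
\begin{equation}
\label{supermult}
P(S_{k+l} \geq kw+lz) \geq P(S_k \geq kw)P(S_l \geq lz)
\end{equation}
for all $k,l \geq 1$ and $w,z \in \bR$. Taking $w=z=x$, we see that the limit
$$J(x)=-\lim_{n \to \infty}\frac{1}{n}\log P(S_n \geq nx) \in [0,\infty]$$
exists. (If $P(S_1 \geq x)=0$, then all these probabilities vanish.) The function $J$ is non-decreasing. By Theorem \ref{th-bernstein}, $J(x)=0$ for $x<0$, and $J(x) \geq \theta x^2/(16(v+2x))$ for $x>0$.

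We claim that
\begin{equation}
\label{strict}
J(y)<J(z) \quad \mbox{if $0<y<z$ and $J(y)<\infty$}.
\end{equation}
Choose a rational $s \in (0,1)$ such that $(1-s)z-s \geq y$. Using (\ref{supermult}) with $w=-1$ and $k/(k+l)=s$, we get $J(y) \leq (1-s)J(z)$. Since $J(y)>0$, this proves (\ref{strict}).

Let $0<\delta<x$ and $p_n=P(|S_n/n-x|<\delta)$. Then
$$P\big(S_n \geq n(x-\delta/2)\big)-P\big(S_n \geq n(x+\delta)\big) \leq p_n \leq P\big(S_n \geq n(x-\delta)\big).$$
By (\ref{strict}), the lower and upper limits of $-n^{-1}\log p_n$ lie between $J(x-\delta)$ and $J(x-\delta/2)$. As $\delta \to 0$, both converge to $I(x):=\sup_{y<x}J(y)$. The case $x<0$ is symmetric, and for $x=0$ we have $p_n \to 1$, so that $I(0)=0$. The equality of these two limits at every point implies the weak large deviation principle (Theorem 4.1.11 of \cite{DZ98}). Since $|S_n/n| \leq 1$, the full principle follows, with a good rate function. $\Box$

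\vspace{3mm}

Our last result is about random fields. In this case, $|i-j|$ in (\ref{cond}) denotes the supremum norm on $\bZ^d$. For a finite set $\Lambda \subset \bZ^d$, we write $S_{\Lambda}=\sum_{i \in \Lambda}(X_i-EX_i)$. The case $d \geq 2$ is analogous to that of sequences with a semi-exponential mixing rate, which was treated in \cite{MPR11}.

\begin{theorem}
\label{th-field}
Let $d \geq 1$, and let $(X_i)_{i \in \bZ^d}$ be an associated random field which satisfies (\ref{cond}). There exists a constant $c>0$, depending only on $d,v,\theta$, such that for any finite non-empty set $\Lambda \subset \bZ^d$ and any $t>0$,
$$P(|S_{\Lambda}| \geq t) \leq 3\exp\left\{-c\min\Big(\frac{t^2}{|\Lambda|},\,t^{1/d}\Big)\right\}.$$
\end{theorem}

\noindent {\bf Proof:} If $d=1$, the variables $(X_i)_{i \in \Lambda}$ listed in their natural order satisfy (\ref{cond}), and the result follows from Theorem \ref{th-bernstein}. Suppose that $d \geq 2$. All constants below depend only on $d,v,\theta$. We use Lemma \ref{lem-block} (Appendix A), together with its constant $C_0$ and its notation $\ell=\lceil C_0x \rceil \leq 2C_0x$ for $x \geq 1$.

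We begin with a rough estimate. If $\Delta$ is contained in a cube of side $\ell$, then $|S_{\Delta}| \leq |\Delta| \leq \ell^d$. Moreover, $\Var(S_{\Delta}) \leq \chi|\Delta|$, where $\chi=1+v\sum_{k \in \bZ^d}e^{-\theta|k|}$. Since $e^{u} \leq 1+u+u^2$ for $|u| \leq 1$, the hypothesis of Lemma \ref{lem-block} holds with $\mu=\ell^{-d}$ and $\kappa=\chi$. Hence, for some constant $C$,
$$P\big(|S_{\Lambda}|>C|\Lambda|^{1/2}x^{d+1}\big) \leq e^{-x} \quad \mbox{for all} \ x \geq 1.$$
It follows that there exists $C_1 \geq 1$ such that
\begin{equation}
\label{fourth}
E(S_{\Lambda}^4) \leq C_1^2|\Lambda|^2 \quad \mbox{for any finite set $\Lambda$}.
\end{equation}

We now define
$$\beta=C_0\sqrt{C_1}, \quad \delta=\frac{1}{8C_0}, \quad A=8C_0(2C_0)^d(\beta+\delta^{-1}),$$
and we prove that for any $x \geq 1$,
\begin{equation}
\label{H-x}
P\big(|S_{\Lambda}|>\beta\sqrt{|\Lambda|x}+Ax^d\big) \leq e^{-x} \quad \mbox{for any finite set $\Lambda$}.
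\end{equation}
It suffices to prove (\ref{H-x}) for a given $x$, assuming that it holds with $x$ replaced by any $y \in [1,\delta x]$. Indeed, this assumption is void if $x<\delta^{-1}$, and one then reaches all $x<\delta^{-k}$ by induction on $k$.

Define $\mu>0$ by
$$\frac{1}{4\mu}=\beta\ell^{d/2}+A(\delta x)^{d-1}+\frac{\ell^d}{\delta x},$$
and let $\Delta$ be contained in a cube of side $\ell$. We claim that
\begin{equation}
\label{block-tail}
P(4\mu|S_{\Delta}|>y) \leq e^{-y} \quad \mbox{for all} \ y \geq 1.
\end{equation}
If $y \leq \delta x$, this follows from the assumption, since $y/(4\mu) \geq \beta\sqrt{|\Delta|y}+Ay^d$. If $y>\delta x$, then $y/(4\mu)>\ell^d$ and the probability is zero.

Integrating (\ref{block-tail}), we get $Ee^{2\mu|S_{\Delta}|} \leq e^{1/2}+e^{-1/2} \leq 4$. By the Cauchy-Schwarz inequality and (\ref{fourth}), for any $|\lambda| \leq \mu$,
$$Ee^{\lambda S_{\Delta}} \leq 1+\frac{\lambda^2}{2}E\big(S_{\Delta}^2e^{\mu|S_{\Delta}|}\big) \leq 1+C_1\lambda^2|\Delta|.$$
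Thus Lemma \ref{lem-block} applies with $\kappa=C_1$, and gives
$$P\big(|S_{\Lambda}|>\beta\sqrt{|\Lambda|x}+C_0x/\mu\big) \leq e^{-x}.$$
Since $d \geq 2$, we have $x^{1+d/2} \leq x^d$ and $\delta^{d-1} \leq \delta$. Hence
$$\frac{C_0x}{\mu} \leq 4C_0\big\{\delta A+(2C_0)^d(\beta+\delta^{-1})\big\}x^d=Ax^d.$$
This proves (\ref{H-x}).

To conclude, let $x=\min\{t^2/(9\beta^2|\Lambda|),(t/(3A))^{1/d}\}$. If $x \geq 1$, then (\ref{H-x}) gives $P(|S_{\Lambda}| \geq t) \leq e^{-x}$. If $x<1$, then $3e^{-x}>1$ and there is nothing to prove. $\Box$

\section{Examples}
\label{section-examples}

The first three examples of this section show that the results of Section \ref{section-result} are sharp. The last one is an application.

\begin{example}[Sharpness of Theorem \ref{th-bernstein}]
{\rm Let $p \in (0,1/2]$. Consider the stationary Markov chain on $\{0,1\}$ which keeps its value with probability $e^{-\theta}$, and otherwise takes an independent Bernoulli value with mean $p$. Its transition kernel is stochastically monotone, so the chain can be written as a non-decreasing function of independent uniform random variables. Hence it is associated. Condition (\ref{cond}) holds with equality, for $v=p(1-p)$.

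Here $\sigma^2=v\coth(\theta/2) \geq 2v/\theta$. By Corollary \ref{cor-LDP}.(i), the term $nv/\theta$ in (\ref{intro-bound}) has the correct order. For $t=n(1-p)$, we have $P(S_n \geq t) \geq pe^{-\theta n} \geq pe^{-2\theta t}$, so the term $t/\theta$ has the correct order as well.}
\end{example}

The next two examples use a Boolean model. For each $k \geq 1$ and $z \in \bZ^d$, we select the cube $z+\{1,\ldots,k\}^d$ with probability $p_k$, independently of all the other cubes. We let $X_i=1$ if $i$ belongs to a selected cube, and $X_i=0$ otherwise. This random field is stationary and associated.

For given $i$ and $j$, let $Y$ be the indicator of the event that no selected cube contains both $i$ and $j$. We can write $1-X_i=YY'$ and $1-X_j=YY''$, where $Y,Y',Y''$ are independent indicators. Hence $\Cov(X_i,X_j) \leq \Var(Y) \leq 1-EY$, and so
\begin{equation}
\label{boolean}
\Cov(X_i,X_j) \leq \sum_{k>|i-j|}k^dp_k.
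\end{equation}
If $\sum_{k}k^dp_k \leq 1/2$, then $EX_i \leq 1/2$, and for $\Lambda=\{1,\ldots,k\}^d$ we have
\begin{equation}
\label{boolean-lower}
P(S_{\Lambda} \geq k^d/2) \geq p_k.
\end{equation}

\begin{example}[Necessity of the geometric rate]
\label{ex-threshold}
{\rm Let $(u_r)_{r \geq 0}$ be a non-increasing sequence in $(0,1]$ which is not $O(e^{-\theta r})$ for any $\theta>0$. We can find integers $k_1<k_2<\ldots$ such that $k_s \geq s^2$ and $u_{k_s} \geq e^{-k_s/s}$. We take $d=1$ and
$$p_{k_s}=\frac{2^{-s-1}u_{k_s}}{k_s} \quad \mbox{for} \ s \geq 1, \qquad p_k=0 \quad \mbox{for all other} \ k.$$
By (\ref{boolean}), $\Cov(X_i,X_j) \leq u_{|i-j|}$ for all $i,j$. On the other hand, $k_s^{-1}\log p_{k_s} \to 0$, so that by (\ref{boolean-lower}),
$$\limsup_{n \to \infty}\frac{1}{n}\log P(S_n \geq n/2)=0.$$
Together with Theorem \ref{th-bernstein}, this shows that a non-increasing bound on the covariances guarantees (\ref{hoeffding}) for all associated sequences with values in $[0,1]$ {\em if and only if} it decays geometrically.}
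\end{example}

\begin{example}[Sharpness of Theorem \ref{th-field}]
{\rm Let $d \geq 1$ and $p_k=k^{-d}e^{-2k}$. By (\ref{boolean}), condition (\ref{cond}) holds with $v=\theta=1$. For $\Lambda=\{1,\ldots,k\}^d$ and $t=k^d/2$, relation (\ref{boolean-lower}) gives
$$P(S_{\Lambda} \geq t) \geq \frac{1}{2t}\exp\big\{-2(2t)^{1/d}\big\}.$$
Hence the exponent $1/d$ cannot be increased. In particular, (\ref{cond}) does not imply Hoeffding's inequality when $d \geq 2$.}
\end{example}

\begin{example}[Illustration of Theorem \ref{th-lipschitz}]
{\rm Consider the plus state of the nearest-neighbour ferromagnetic Ising model on $\bZ^d$, $d \geq 2$, in zero field and at any non-critical temperature. The spins are associated by \cite{FKG71}, and their covariances decay exponentially (see \cite{DGR20} and the references therein). Therefore, after an affine change of values, Theorems \ref{th-bernstein} and \ref{th-lipschitz} and Corollary \ref{cor-LDP} apply to the spins along a coordinate axis. For $d=2$ and low temperature, the law of this sequence is not a Gibbs measure, as was shown by Schonmann \cite{schonmann89}.}
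\end{example}

\appendix
\section{Some auxiliary results}

The first lemma is a case of the maximal inequality of Newman and Wright \cite{NW82}. The second is the argument of \cite{newman80}, with a smooth function in place of a complex exponential. We include their short proofs.

\begin{lemma}
\label{lem-max}
Let $X_1,\ldots,X_n$ be bounded and associated. For any $\lambda>0$ and $t>0$,
$$P\Big(\max_{k \leq n}S_k \geq t\Big) \leq e^{-\lambda t}Ee^{\lambda S_n}.$$
\end{lemma}

\noindent {\bf Proof:} Let $\tau$ be the first $k \leq n$ such that $S_k \geq t$, with $\tau=n$ if there is no such $k$. By convexity,
$$e^{\lambda S_n}-e^{\lambda S_{\tau}} \geq \lambda\sum_{k=1}^{n-1}1_{\{\tau \leq k\}}e^{\lambda S_k}(X_{k+1}-EX_{k+1}).$$
For $k<n$, the random variable $1_{\{\tau \leq k\}}e^{\lambda S_k}$ is increasing, so each term has a non-negative mean. Hence $Ee^{\lambda S_n} \geq Ee^{\lambda S_{\tau}} \geq e^{\lambda t}P(\max_{k \leq n}S_k \geq t)$. $\Box$

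\begin{lemma}
\label{lem-compare}
Let $Y_1,\ldots,Y_m$ be bounded and associated. Let $Y_1^*,\ldots,Y_m^*$ be independent, with $Y_k^*$ distributed as $Y_k$. If $\phi \in C^2(\bR)$ has a bounded second derivative, then
$$\Big|E\phi\Big(\sum_{k=1}^{m}Y_k\Big)-E\phi\Big(\sum_{k=1}^{m}Y_k^*\Big)\Big| \leq \|\phi''\|_{\infty}\sum_{j<k}\Cov(Y_j,Y_k).$$
\end{lemma}

\noindent {\bf Proof:} We may assume that $(Y_k^*)_k$ is independent of $(Y_k)_k$. Fix $k$, and let $V=Y_1+\ldots+Y_{k-1}$. By Hoeffding's covariance identity, for any $w \in \bR$,
\begin{align*}
& E\phi(V+Y_k+w)-E\phi(V+Y_k^*+w) \\
& \qquad =\int_{\bR^2}\phi''(s+t+w)\Cov\big(1_{\{V>s\}},1_{\{Y_k>t\}}\big)\,ds\,dt.
\end{align*}
The covariance under the integral is non-negative, and its integral is $\Cov(V,Y_k)$. So the absolute value of the left-hand side is at most $\|\phi''\|_{\infty}\Cov(V,Y_k)$. We integrate in $w$ with respect to the law of $Y_{k+1}^*+\ldots+Y_m^*$, and sum over $k$. $\Box$

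\begin{lemma}
\label{lem-block}
Let $(X_i)_{i \in \bZ^d}$ be an associated random field which satisfies (\ref{cond}). There exists $C_0 \geq 1$, depending only on $d,v,\theta$, with the following property. Let $x \geq 1$, $\kappa \geq 1$, $\mu>0$ and $\ell=\lceil C_0x \rceil$. Suppose that
$$Ee^{\lambda S_{\Delta}} \leq \exp(\kappa\lambda^2|\Delta|)$$
for any $|\lambda| \leq \mu$ and any set $\Delta$ contained in a cube of side $\ell$. Then for any finite non-empty set $\Lambda$,
$$P\Big(|S_{\Lambda}|>C_0\big(\sqrt{\kappa|\Lambda|x}+x/\mu\big)\Big) \leq e^{-x}.$$
\end{lemma}

\noindent {\bf Proof:} Let $N=|\Lambda|$, $y=x+(d+2)\log 2$ and $t=2\sqrt{\kappa Ny}+y/\mu$. Note that $y \leq (d+3)x$ and $t^2 \geq N$.

We partition $\bZ^d$ into the cubes $\ell z+\{1,\ldots,\ell\}^d$, $z \in \bZ^d$, and we divide these cubes into $2^d$ classes according to the parities of the coordinates of $z$. Two distinct cubes in the same class are at distance greater than $\ell$. Fix a class, and let $\Delta_1,\ldots,\Delta_m$ be the non-empty intersections of its cubes with $\Lambda$. The random variables $Y_k=S_{\Delta_k}$ are associated, and
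$$\sum_{j<k}\Cov(Y_j,Y_k) \leq Nv\sum_{|i|>\ell}e^{-\theta|i|}.$$

Let $W=\sum_kY_k$ and $W^*=\sum_kY_k^*$, with the notation of Lemma \ref{lem-compare}. For $\lambda=\min\{\mu,\sqrt{y/(\kappa N)}\}$, we have $t \geq \kappa\lambda N+y/\lambda$, and hence
$$P(W^*>t) \leq \exp(\kappa\lambda^2N-\lambda t) \leq e^{-y}.$$
Fix a smooth function $\phi_0:\bR \to [0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Applying Lemma \ref{lem-compare} to $\phi=\phi_0(\cdot/t)$, we obtain
$$P(W \geq 2t) \leq e^{-y}+\|\phi_0''\|_{\infty}\,v\sum_{|i|>\ell}e^{-\theta|i|}.$$
If $C_0$ is large enough, the last term is at most $e^{-(d+3)x} \leq e^{-y}$ for all $x \geq 1$. The same argument applies to $-W$, so that $P(|W| \geq 2t) \leq 4e^{-y}$.

Adding the contributions of the $2^d$ classes, we get
$$P(|S_{\Lambda}| \geq 2^{d+1}t) \leq 2^{d+2}e^{-y}=e^{-x}.$$
This gives the result, provided that we also choose $C_0 \geq 2^{d+2}(d+3)$. $\Box$

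\begin{thebibliography}{99}

\bibitem{BS07} Bulinski, A. and Shashkin, A. (2007). {\em Limit Theorems for Associated Random Fields and Related Systems}. World Scientific.

\bibitem{DZ98} Dembo, A. and Zeitouni, O. (1998). {\em Large Deviations Techniques and Applications}. Second edition. Springer.

\bibitem{douge07} Douge, L. (2007). Vitesses de convergence dans la loi forte des grands nombres et dans l'estimation de la densit\'e pour des variables al\'eatoires associ\'ees. {\em C. R. Math. Acad. Sci. Paris} {\bf 344}, 515--518.

\bibitem{DL99} Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. {\em Stochastic Process. Appl.} {\bf 84}, 313--342.

\bibitem{DN07} Doukhan, P. and Neumann, M. H. (2007). Probability and moment inequalities for sums of weakly dependent random variables, with applications. {\em Stochastic Process. Appl.} {\bf 117}, 878--903.

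\bibitem{DGR20} Duminil-Copin, H., Goswami, S. and Raoufi, A. (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. {\em Comm. Math. Phys.} {\bf 374}, 891--921.

\bibitem{EPW67} Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. {\em Ann. Math. Statist.} {\bf 38}, 1466--1474.

\bibitem{FKG71} Fortuin, C. M., Kasteleyn, P. W. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. {\em Comm. Math. Phys.} {\bf 22}, 89--103.

\bibitem{harris60} Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.} {\bf 56}, 13--20.

\bibitem{HO08} Henriques, C. and Oliveira, P. E. (2008). Large deviations for the empirical mean of associated random variables. {\em Statist. Probab. Lett.} {\bf 78}, 594--598.

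\bibitem{hoeffding63} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

\bibitem{IR99} Ioannides, D. A. and Roussas, G. G. (1999). Exponential inequality for associated random variables. {\em Statist. Probab. Lett.} {\bf 42}, 423--431.

\bibitem{KN06} Kallabis, R. S. and Neumann, M. H. (2006). An exponential inequality under weak dependence. {\em Bernoulli} {\bf 12}, 333--350.

\bibitem{lebowitz72} Lebowitz, J. L. (1972). Bounds on the correlations and analyticity properties of ferromagnetic Ising spin systems. {\em Comm. Math. Phys.} {\bf 28}, 313--321.

\bibitem{LS88} Lebowitz, J. L. and Schonmann, R. H. (1988). Pseudo-free energies and large deviations for non Gibbsian FKG measures. {\em Probab. Theory Related Fields} {\bf 77}, 49--64.

\bibitem{mcdiarmid89} McDiarmid, C. (1989). On the method of bounded differences. In {\em Surveys in Combinatorics, 1989}, 148--188. Cambridge University Press.

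\bibitem{MPR09} Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In {\em High Dimensional Probability V}, 273--292. IMS.

\bibitem{MPR11} Merlev\`ede, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. {\em Probab. Theory Related Fields} {\bf 151}, 435--474.

\bibitem{newman80} Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. {\em Comm. Math. Phys.} {\bf 74}, 119--128.

\bibitem{newman83} Newman, C. M. (1983). A general central limit theorem for FKG systems. {\em Comm. Math. Phys.} {\bf 91}, 75--80.

\bibitem{NW82} Newman, C. M. and Wright, A. L. (1982). Associated random variables and martingale inequalities. {\em Z. Wahrsch. Verw. Gebiete} {\bf 59}, 361--371.

\bibitem{oliveira05} Oliveira, P. E. (2005). An exponential inequality for associated variables. {\em Statist. Probab. Lett.} {\bf 73}, 189--197.

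\bibitem{oliveira12} Oliveira, P. E. (2012). {\em Asymptotics for Associated Random Variables}. Springer.

\bibitem{rio00} Rio, E. (2000). In\'egalit\'es de Hoeffding pour les fonctions lipschitziennes de suites d\'ependantes. {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 330}, 905--908.

\bibitem{samson00} Samson, P.-M. (2000). Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. {\em Ann. Probab.} {\bf 28}, 416--461.

\bibitem{schonmann89} Schonmann, R. H. (1989). Projections of Gibbs measures may be non-Gibbsian. {\em Comm. Math. Phys.} {\bf 124}, 1--7.

\bibitem{shao00} Shao, Q.-M. (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. {\em J. Theoret. Probab.} {\bf 13}, 343--356.

\bibitem{sung07} Sung, S. H. (2007). A note on the exponential inequality for associated random variables. {\em Statist. Probab. Lett.} {\bf 77}, 1730--1736.

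\end{thebibliography}

\end{document}
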